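\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{LM}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{classif}}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\LR}{L_F^K}
\newcommand{\LW}{L_F^{K,W}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\As}{As}

\title{A short proof of the equality of Asai $L$-functions for generic representations of general linear groups over $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K/F$ be a quadratic extension of $p$-adic fields. Matringe showed that the Rankin-Selberg type Asai $L$-functions of generic representations of $GL(n,K)$ agree with those of their Langlands parameters if and only if a certain classification of the distinguished generic representations holds, and he later proved that classification. We give a short proof of the equality, for all representations of Langlands type, which does not pass through the classification. It rests on an elementary bound for the order of a pole, and on the fact that, for supercuspidal data in general position, a pole involves at most two of the inducing representations. We also include a brief proof of the classification, so that both sides of the equivalence are established.
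\end{abstract}

\section*{Introduction}

Let $K/F$ be a quadratic extension of $p$-adic fields, with Galois involution $\sigma$. We consider two Euler factors attached to a generic representation $\pi$ of $GL(n,K)$. The first, $\LR(\pi,s)$, is the gcd of the Rankin-Selberg type integrals studied by Flicker \cite{F3} and Kable \cite{K}. The second, $\LW(\pi,s)$, is the $L$-function of the representation obtained by multiplicative induction from the Langlands parameter of $\pi$. They agree for discrete series representations, by the work of Anandavardhanan and Rajan \cite{AR} and of Henniart \cite{He}.

The poles of the first factor are governed by distinction, that is, by the existence of nonzero $GL(n,F)$-invariant linear forms. The main theorem of Matringe's paper \cite{M1} says that the equality $\LR=\LW$ for generic representations is equivalent to a classification of the distinguished generic representations, which was then a conjecture. Its main step is a formula for representations of Langlands type, conditional on that conjecture. We prove this formula with no hypothesis.

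\begin{thmA}
Let $\Delta_1,\dots,\Delta_t$ be square-integrable, let $u_1\geq\dots\geq u_t$ be real, and put $\pi=\Delta_1|\det|_K^{u_1}\times\dots\times\Delta_t|\det|_K^{u_t}$. Then
$$\LR(\pi,s)=\LW(\pi,s)=\prod_{i<j}L(\Delta_i\times\Delta_j^\sigma,s+u_i+u_j)\prod_k\LR(\Delta_k,s+2u_k).$$
In particular $\LR(\pi,s)=\LW(\pi,s)$ for every generic representation $\pi$.
\end{thmA}

Independently of this, we prove the other side of the equivalence.

\begin{thmB}
A generic representation is distinguished if and only if its quasi-square-integrable factors can be grouped into pairs $(\Delta,(\Delta^{\sigma})^\vee)$ and single distinguished factors.
\end{thmB}

Both statements are known. Matringe proved the second in \cite{M3}, and deduced the first from it by means of \cite{M1}. That deduction follows Cogdell and Piatetski-Shapiro \cite{CP}. It requires the Whittaker models of derivatives, the characterization of distinction by exceptional poles, an induction on least common multiples of exceptional factors, and Bernstein's rationality theorem for the deformed integrals. The method was carried over to other integrals in \cite{M4}, and to odd characteristic in \cite{Jo}. Another approach is due to Beuzart-Plessis \cite{BP}. It is global and relies on limit multiplicities; it also gives the $\epsilon$-factors, and recovers the gcd for nearly tempered representations.

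Our proof of Theorem \ref{main} uses neither the classification nor any of the tools just listed. We bound the order of the pole of $\LR(\pi,s)$ at zero by the number of distinguished constituents of the derivatives of $\pi$. Suppose that $\pi$ is induced from supercuspidal representations in general position. By Flicker's theorem that distinguished representations are conjugate self-dual, at most one constituent can then be distinguished, and it has one or two factors. So every pole is simple and comes from a known case. This determines the $\gamma$-factor up to a unit, and the $L$-function follows. As far as we know, this way of avoiding the classification is new.

The other ideas are borrowed. The pole bound is a counting form of the derivative arguments of \cite{F3}, \cite{K} and \cite{CP}. Deformation to general position comes from \cite{CP} and \cite{M1}. The passage from $\gamma$-factors to $L$-functions follows Sections 8 and 9 of \cite{JPS}, as do \cite{M1} and \cite{Jo}. The integrals are treated as formal series, as in \cite{Mo} and \cite{DS}. For Theorem \ref{classif} we claim no new method: the proof is a variant of those of \cite{M3} and of Gurevich \cite{Gu}. We use no result of \cite{M1}. Apart from the geometric lemma, which serves only for Theorem \ref{classif}, we quote only standard facts and results that are also inputs to \cite{M1}. Of the discrete series case we need only the supercuspidal case.

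Section 1 collects standard facts. Section 2 recalls the Rankin-Selberg type integrals and proves the pole bound. Section 3 contains the proofs of the two theorems.

\section{Preliminary results}

\subsection{Notation and segments}

Let $q$ be the residual cardinality of $F$, $R_F$ its valuation ring and $\varpi$ a uniformizer. We put $X=q^{-s}$ and $A=\C[X,X^{-1}]$, and we write $\sim$ for equality up to a unit of $A$. An Euler factor is the inverse of a polynomial in $X$ with constant term $1$.

We write $G_n$ for $GL(n)$, $N_n$ for its upper unipotent subgroup, and $\eta_n$ for the row $(0,\dots,0,1)$. The stabilizer of $\eta_n$ is $P_n$. For $k\leq n$ we embed $G_k$ in $G_n$ by $g\mapsto\mathrm{diag}(g,I_{n-k})$. We put $\nu=|\det|_K$, so that $\nu^{1/2}=|\det|_F$ on $G_n(F)$. Representations are smooth and complex, and are identified when isomorphic. The sign $\times$ denotes normalized parabolic induction. For irreducible $\pi$, we write $c_\pi$ for the central character and put $\pi^*=(\pi^\sigma)^\vee$.

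The following facts are in Section 9 of \cite{Z}. A quasi-square-integrable representation is a segment $\Delta=[\rho\nu^a,\dots,\rho\nu^b]$, the unique irreducible subrepresentation of $\rho\nu^b\times\rho\nu^{b-1}\times\dots\times\rho\nu^a$. Here $\rho$ is unitary supercuspidal, and $a=a(\Delta)$, $b=b(\Delta)$ are real numbers with $b-a\in\mathbb{Z}_{\geq0}$. It is square-integrable when $a+b=0$, and $a(\Delta^*)=-b(\Delta)$. We call the subsegments $[\rho\nu^c,\dots,\rho\nu^b]$ the \emph{upper ends} of $\Delta$.

A product of segments $\pi=\Delta_1\times\dots\times\Delta_t$ is said to be of \emph{parabolic type}, and we put $\tilde\pi=\Delta_t^\vee\times\dots\times\Delta_1^\vee$. The generic representations are the irreducible ones of parabolic type. Their factors are unique up to order and may be permuted freely, and for them $\tilde\pi=\pi^\vee$. Given square-integrable $\Delta_1,\dots,\Delta_t$ and $u\in\C^t$, we put
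$$\pi_u=\Delta_1\nu^{u_1}\times\dots\times\Delta_t\nu^{u_t},$$
and we write $\tilde\pi_u$ for $\widetilde{\pi_u}$. Let $\cU$ be the set of $u$ with purely imaginary coordinates, with its Lebesgue measure. For $u\in\cU$ the representation $\pi_u$ is irreducible, and is called \emph{tempered}. For real $u_1\geq\dots\geq u_t$ it is said to be of \emph{Langlands type}. Every generic representation is of Langlands type.

\subsection{Whittaker models and derivatives}\label{secder}

Fix a nontrivial character $\psi$ of $K$ which is trivial on $F$, and view it in the usual way as a character of $N_n(K)$. A representation $\pi$ of parabolic type has a unique Whittaker functional up to scalars \cite{R}. This gives an equivariant map $v\mapsto W_v$ from $\pi$ onto a space $W(\pi,\psi)$ of Whittaker functions. Put $\tilde W(g)=W(w_n{}^tg^{-1})$, where $w_n$ is the antidiagonal permutation matrix. Then $W\mapsto\tilde W$ is a bijection from $W(\pi,\psi)$ onto $W(\tilde\pi,\psi^{-1})$.

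For $0\leq k\leq n$, the derivative $\pi^{(n-k)}$ is the quotient of $\pi$ by the span of the vectors $\pi(y)v-\psi(y')v$, where
\begin{equation}\label{y}
y=\begin{pmatrix}I_k&x\\0&y'\end{pmatrix}\in N_n(K).
\end{equation}
An element $g\in G_k(K)$ acts on it by $\nu(g)^{(k-n)/2}\pi(g)$. Derivatives have finite length, and $(\Delta_1\times\dots\times\Delta_t)^{(j)}$ has a filtration whose quotients are the $\Delta_1^{(j_1)}\times\dots\times\Delta_t^{(j_t)}$ with $\sum j_i=j$ (\cite{BZ}, Section 4). The nonzero derivatives of a segment are its upper ends and the trivial representation of $G_0$ (\cite{Z}, Section 9).

\subsection{Classical results on distinguished representations}

A representation of $G_n(K)$ is \emph{distinguished} if it carries a nonzero $G_n(F)$-invariant linear form.

\begin{prop}\label{dist}
\begin{enumerate}
\item[(a)] If $\pi$ is irreducible and distinguished, then $\pi^*=\pi$ (\cite{F1}, Proposition 12).
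\item[(b)] For every segment $\Delta$, the representation $\Delta\times\Delta^*$ is distinguished (\cite{M2}; see also \cite{BD}).
\item[(c)] A product of distinguished admissible representations is distinguished (\cite{F2}, Proposition 26).
\end{enumerate}
\end{prop}

The next statement is the geometric lemma of \cite{BZ}, applied to the orbits of $G_n(F)$ on a flag variety of $G_n(K)$ and to the Jacquet modules of segments. The orbits are described in \cite{JLR}, and are indexed by symmetric matrices of nonnegative integers. For the form given here, see \cite{M3}, or Section 2.1 of \cite{Gu}. It is used only in Subsection \ref{secclass}.

\begin{prop}\label{geom}
Suppose that a product of segments $\Delta_1\times\dots\times\Delta_t$ is distinguished. Then each $\Delta_i$ can be cut into consecutive, possibly empty, segments $\Delta_{i1},\dots,\Delta_{it}$, listed from the top downwards, so that $\Delta_{ji}=\Delta_{ij}^*$ for all $i,j$ and each nonempty $\Delta_{ii}$ is distinguished.
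\end{prop}

\subsection{Asai $L$-functions of Langlands parameters}

For $\pi=\Delta_1\times\dots\times\Delta_t$, let $\varphi_\pi$ be the direct sum of the Langlands parameters of the $\Delta_i$. Let $\As(\varphi_\pi)$ be its multiplicative induction to the Weil-Deligne group of $F$, and put $\LW(\pi,s)=L(\As(\varphi_\pi),s)$. The factor $L(\Delta\times\Delta',s)$ of \cite{JPS} equals $L(\varphi_\Delta\otimes\varphi_{\Delta'},s)$. The formula for the multiplicative induction of a direct sum (\cite{P}, Lemma 7.1) gives
\begin{equation}\label{prod}
\LW(\pi_u,s)=\prod_{i<j}L(\Delta_i\times\Delta_j^\sigma,s+u_i+u_j)\prod_k\LW(\Delta_k,s+2u_k).
\end{equation}
We need three standard properties of these factors (see \cite{T}, Section 4).
\begin{enumerate}
\item[(W1)] For square-integrable $\Delta$ and $\Delta'$, the factors $L(\Delta\times\Delta',s)$ and $\LW(\Delta,s)$ have no pole in $\re(s)>0$.
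\item[(W2)] For supercuspidal $\rho$ and $\rho'$, the factor $L(\rho\times\rho'^\sigma,s)$ has a simple pole at $0$ if $\rho'=\rho^*$, and no pole there otherwise.
\item[(W3)] Up to a unit of $A$, the ratio $\LW(\tilde\pi,1-s)/\LW(\pi,s)$ does not change when each segment of $\pi$ is replaced by the product of its supercuspidal members.
\end{enumerate}
Property (W3) holds because this replacement changes only the monodromy operator, on which the $\gamma$-factor of a Weil-Deligne representation does not depend.

\section{Rankin-Selberg type Asai $L$-functions}

\subsection{Definition and known results}\label{secdef}

Let $\pi$ be a representation of $G_n(K)$ of parabolic type. For $W\in W(\pi,\psi)$ and $\Phi\in C_c^\infty(F^n)$, put
$$I(W,\Phi,s)=\int_{N_n(F)\backslash G_n(F)}W(h)\Phi(\eta_nh)|\det h|_F^s\,dh.$$
Suppose that $W$ is fixed by a compact open subgroup $U$, and write $h=\mathrm{diag}(a_1,\dots,a_n)\kappa$ with $\kappa\in G_n(R_F)$. On the support of the integrand, $|a_n|_F$ and the $|a_i/a_{i+1}|_F$ are bounded above in terms of $U$ and $\Phi$. On that support, $|\det h|_F$ is therefore bounded, and each of its level sets is relatively compact. Hence $I(W,\Phi,s)$ makes sense as a formal Laurent series in $X$. Each coefficient is a finite linear combination of values of $W$. The points and weights of this combination, and the lower bound on the exponents of $X$, depend only on $U$ and $\Phi$.

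These series converge for $\re(s)$ large, and span a fractional ideal $I(\pi)$ of $A$ which contains $1$ (\cite{F3}; the algebraic part of this is reproved below). The ideal does not depend on $\psi$. The Euler factor which generates it is $\LR(\pi,s)$. Clearly $\LR(\pi\nu^{s_0/2},s)=\LR(\pi,s+s_0)$, and the same holds for $\LW$. We write $\widehat\Phi$ for the Fourier transform of $\Phi$.

\begin{thm}\label{known}
\begin{enumerate}
\item[(a)] (\cite{F3}, Appendix; \cite{K}, Theorem 3.) If $\pi$ is generic, there is a unit $\epsilon$ of $A$ such that, for all $W$ and $\Phi$,
$$I(\tilde W,\widehat\Phi,1-s)/\LR(\tilde\pi,1-s)=\epsilon\,I(W,\Phi,s)/\LR(\pi,s).$$
\item[(b)] (\cite{AKT}, Theorem 1.4.) If $\pi$ is tempered and distinguished, then $\LR(\pi,s)$ has a pole at $0$.
\item[(c)] (\cite{AR}, Theorem 1.6, with \cite{He}.) If $\rho$ is supercuspidal, then $\LR(\rho,s)=\LW(\rho,s)$.
\end{enumerate}
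\end{thm}

\subsection{Poles and derivatives}

For $W\in W(\pi,\psi)$ and $0\leq k\leq n$, let $W_k$ be the restriction of $\nu^{(k-n)/2}W$ to $G_k(K)$. For $k\geq1$ and $\Phi\in C_c^\infty(F^k)$, define $I(W_k,\Phi,s)$ as above, with $k$ in place of $n$. Let $\cI_k$ be the span of these series, and put $\cI_0=A$. Right translation of $W$ and $\Phi$ by $h\in G_k(F)$ multiplies $I(W_k,\Phi,s)$ by $|\det h|_F^{n-k-s}$, so $\cI_k$ is an $A$-module.

We write $yW$ for the right translate of $W$ by $y$. If $1\leq k<n$, if $y$ is as in (\ref{y}) and if $x_1$ is the first column of $x$, then
\begin{equation}\label{transl}
(yW)_k(g)=\psi(\eta_kgx_1)\,\psi(y')\,W_k(g)\qquad(g\in G_k(K)).
\end{equation}

\begin{LM}\label{chain}
For $1\leq k\leq n$, the series $I(W_k,\Phi,s)$ with $\Phi(0)=0$ span $\cI_{k-1}$. In particular $A=\cI_0\subset\cI_1\subset\dots\subset\cI_n=I(\pi)$.
\end{LM}

\begin{proof}
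For $0\leq j<n$ put $J_j(W)=\int_{N_j(F)\backslash G_j(F)}W_j(h)|\det h|_F^s\,dh$, so that $J_0(W)=W(I_n)$. We first check that the $J_j(W)$ generate the $A$-module $\cI_j$. This is clear for $j=0$. For $j\geq1$ we use (\ref{transl}) with $y'=I_{n-j}$. As $yW=W$ for small $x$, the function $W_j(g)$ vanishes when $\eta_jg$ is large, so $J_j(W)\in\cI_j$. Conversely, extend a given $\Phi$ to a function in $C_c^\infty(K^j)$, and integrate (\ref{transl}) in $x_1$ against its inverse Fourier transform. This gives $W'\in W(\pi,\psi)$ with $W'_j(h)=W_j(h)\Phi(\eta_jh)$ on $G_j(F)$, so that $I(W_j,\Phi,s)=J_j(W')$.

Now the Iwasawa decomposition gives
$$I(W_k,\Phi,s)=\int_{G_k(R_F)}\int_{F^*}J_{k-1}\big((z\kappa)W\big)\,\Phi(z\eta_k\kappa)\,|z|_F^{k(s+k-n)}\,d^*z\,d\kappa,$$
where $z\kappa$ is viewed in $G_k(F)$. If $\Phi(0)=0$, then $z$ stays in a compact subset of $F^*$. The right side is then a finite sum, and lies in $\cI_{k-1}$.

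In the other direction, let $\Phi$ be the characteristic function of $\eta_kU$, where $U$ is an open subgroup of $G_k(R_F)$ fixing $W$. Then $\Phi(0)=0$, and the integrand is supported on $z\kappa\in P_k(R_F)U$. Since $J_{k-1}$ is invariant under $P_k(R_F)$, the integral is a positive multiple of $J_{k-1}(W)$. The series with $\Phi(0)=0$ span an $A$-module, and we have just seen that it contains generators of $\cI_{k-1}$.
\end{proof}

\begin{prop}\label{bound}
The order of the pole of $\LR(\pi,s)$ at $0$ is at most the number of distinguished composition factors of $\pi^{(0)}\oplus\dots\oplus\pi^{(n-1)}$, counted with multiplicity.
\end{prop}

\begin{proof}
Let $1\leq k\leq n$. By Lemma \ref{chain}, the class of $I(W_k,\Phi,s)$ modulo $\cI_{k-1}$ depends only on $W$ and $\Phi(0)$. Taking $W=W_v$ and $\Phi(0)=1$, we get a surjective linear map $\lambda:\pi\to\cI_k/\cI_{k-1}$. We may shrink the support of $\Phi$, so $\lambda(v)=0$ whenever $(W_v)_k(g)$ vanishes for small $\eta_kg$. By (\ref{transl}), $\lambda$ therefore factors through $\pi^{(n-k)}$. For the action of $G_k(F)$ on this derivative, we have
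\begin{equation}\label{equi}
\lambda(hv)=|\det h|_F^{-s}\lambda(v).
\end{equation}
In particular $\lambda$ sends subrepresentations to $A$-submodules.

Taking the image of a composition series for each $k$, we obtain a chain of $A$-modules $A=M_0\subset\dots\subset M_r=I(\pi)$. It has one step for each composition factor $\tau_j$ in the statement, and there are surjections $\lambda_j:\tau_j\to M_j/M_{j-1}$ satisfying (\ref{equi}). If $\tau_j$ is a representation of $G_k(K)$, the choice $h=\varpi I_k$ gives
$$(1-c_{\tau_j}(\varpi)X^k)\,M_j\subset M_{j-1}.$$
So each $M_j$ is a fractional ideal. Let $d_j$ be the largest order of a pole at $X=1$ of an element of $M_j$. Then $d_0=0$, and $d_j\leq d_{j-1}+1$ because $1-c_{\tau_j}(\varpi)X^k$ has simple roots.

Suppose that $d_j>d_{j-1}$. Then $f\mapsto\big((1-X)^{d_j}f\big)|_{X=1}$ is a nonzero linear form on $M_j/M_{j-1}$, and it is invariant under multiplication by $X$. Its composite with $\lambda_j$ is nonzero and $G_k(F)$-invariant, so $\tau_j$ is distinguished.
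\end{proof}

\begin{cor}\label{holo}
If $\pi$ is tempered, then $\LR(\pi,s)$ has no pole in $\re(s)>0$.
\end{cor}

\begin{proof}
The central character of an upper end of a square-integrable segment has absolute value $|\ |_K^c$ with $c\geq0$. By Subsection \ref{secder}, the same holds for every composition factor $\tau$ of $\pi^{(0)}\oplus\dots\oplus\pi^{(n-1)}$. If $\re(s_0)>0$, the central character of $\tau\nu^{s_0/2}$ is thus nontrivial on $F^*$, and $\tau\nu^{s_0/2}$ is not distinguished. Apply Proposition \ref{bound} to $\pi\nu^{s_0/2}$.
\end{proof}

\begin{cor}\label{sub}
If $\pi=\pi'\times\pi''$ with $\pi'$ and $\pi''$ of parabolic type, then $\LR(\pi'',s)\in I(\pi)$.
\end{cor}

\begin{proof}
Let $\pi''$ be a representation of $G_k(K)$. Proposition 9.1 of \cite{JPS} states that, given $W''\in W(\pi'',\psi)$ and $\Phi'\in C_c^\infty(K^k)$, there is $W\in W(\pi,\psi)$ with $W_k(g)=W''(g)\Phi'(\eta_kg)$. Given $\Phi\in C_c^\infty(F^k)$, choose $\Phi'$ equal to $1$ on the support of $\Phi$. Then $I(W'',\Phi,s)=I(W_k,\Phi,s)$. Hence $I(\pi'')\subset\cI_k$, and $\cI_k\subset I(\pi)$ by Lemma \ref{chain}.
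\end{proof}

\section{Asai $L$-functions of generic representations}

For $\pi$ of parabolic type we put
$$Q(\pi,s)=\LR(\pi,s)/\LW(\pi,s).$$
This is a rational function of $X$ with value $1$ at $X=0$. Our aim is to show that it equals $1$ when $\pi$ is of Langlands type.

\subsection{Supercuspidal data in general position}

\begin{prop}\label{general}
Let $\rho_1,\dots,\rho_t$ be unitary supercuspidal, and let $\pi_u=\rho_1\nu^{u_1}\times\dots\times\rho_t\nu^{u_t}$. Then $Q(\pi_u,s)=1$ for almost all $u\in\cU$.
\end{prop}

\begin{proof}
For $u\in\cU$ and $s_0\in\C$, put $\tau_i=\rho_i\nu^{u_i+s_0/2}$. Call a set $\{i,j\}$, with $i=j$ allowed, \emph{active} if $\tau_j=\tau_i^*$, that is, if $\rho_j\nu^{s_0+u_i+u_j}=\rho_i^*$. On central characters, this condition confines $s_0+u_i+u_j$ to a countable set of purely imaginary numbers, which depends only on $\rho_i$ and $\rho_j$. Distinct sets $\{i,j\}$ give distinct linear forms $u_i+u_j$. So for $u$ outside countably many affine hyperplanes, there is at most one active set for each $s_0$.

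Fix such a $u$ and any $s_0$. For a nonempty $S\subset\{1,\dots,t\}$, let $\tau_S$ be the product of the $\tau_i$ with $i\in S$. It is a twist of a tempered representation, so it is irreducible. Put $\tau=\tau_{\{1,\dots,t\}}=\pi_u\nu^{s_0/2}$. Let $d=1$ if there is an active set $S$ with $\tau_S$ distinguished, and let $d=0$ otherwise. It is enough to show that $\LR(\tau,s)$ and $\LW(\tau,s)$ both have a pole of order exactly $d$ at $0$.

The composition factors counted in Proposition \ref{bound} are the $\tau_S$, one for each $S$. If $\tau_S$ is distinguished, then $\tau_S^*=\tau_S$ by Proposition \ref{dist}(a). By uniqueness of the factors, $S$ is then a union of active sets, so it is the unique active set. The order for $\LR(\tau,s)$ is therefore at most $d$. If $d=1$, then $s_0$ is purely imaginary, so $\tau_S$ is tempered, and $\LR(\tau_S,s)$ has a pole at $0$ by Theorem \ref{known}(b). We may place the factors of $\tau_S$ last in $\tau$, so $\LR(\tau,s)$ has a pole at $0$ by Corollary \ref{sub}.

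By (\ref{prod}) and Theorem \ref{known}(c), we have
$$\LW(\tau,s)=\prod_{i<j}L(\tau_i\times\tau_j^\sigma,s)\prod_i\LR(\tau_i,s).$$
By (W2), the factor indexed by $i<j$ has a pole at $0$ exactly when $\{i,j\}$ is active. This pole is simple, and $\tau_{\{i,j\}}$ is then distinguished by Proposition \ref{dist}(b). By the previous paragraph with $t=1$, the factor indexed by $i$ has a pole at $0$ exactly when $\{i\}$ is active and $\tau_i$ is distinguished, and this pole is simple too. So the order for $\LW(\tau,s)$ is also $d$.
\end{proof}

\subsection{Deformation}

\begin{prop}\label{deform}
Let $\Delta_1,\dots,\Delta_t$ be square-integrable, and suppose that $Q(\pi_u,s)=Q(\tilde\pi_u,s)=1$ for almost all $u\in\cU$. Let $\pi=\pi_u$ for an arbitrary $u\in\C^t$. Then $Q(\pi,s)$ is a polynomial in $X$, and there is a unit $\epsilon$ of $A$ such that, for all $W\in W(\pi,\psi)$ and all $\Phi$,
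\begin{equation}\label{fe}
I(\tilde W,\widehat\Phi,1-s)/\LW(\tilde\pi,1-s)=\epsilon\,I(W,\Phi,s)/\LW(\pi,s).
\end{equation}
\end{prop}

\begin{proof}
Let $\mathcal{R}=\C[q^{\pm u_1},\dots,q^{\pm u_t}]$. A nonzero element of $\mathcal{R}$ vanishes only on a null subset of $\cU$. Restriction to the standard maximal compact subgroup realizes all the $\pi_u$ on one space $\mathcal{F}$. The Jacquet integral gives surjections $f\mapsto W_{f,u}$ from $\mathcal{F}$ onto $W(\pi_u,\psi)$, such that $u\mapsto W_{f,u}(g)$ lies in $\mathcal{R}$ for all $f$ and $g$ (\cite{CS}, Section 2; \cite{CP}, Section 3). For fixed $f$, the $W_{f,u}$ are fixed by a compact open subgroup independent of $u$. By Subsection \ref{secdef} and (\ref{prod}), the expressions
$$E_u(f,\Phi)=\frac{I(W_{f,u},\Phi,s)}{\LW(\pi_u,s)}\qquad\text{and}\qquad\tilde E_u(f,\Phi)=\frac{I(\tilde W_{f,u},\widehat\Phi,1-s)}{\LW(\tilde\pi_u,1-s)}$$
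are formal Laurent series with coefficients in $\mathcal{R}$, in $X$ and in $X^{-1}$ respectively.

Fix $f$ and $\Phi$. There are countably many coefficients, so we can choose $u\in\cU$ at which the hypothesis holds and no nonzero coefficient vanishes. At that point both series lie in $A$. Hence only finitely many coefficients are nonzero, and both series lie in $A$ for every $u\in\C^t$. This shows that $Q(\pi_u,s)$ lies in $A$. It is regular at $X=0$, so it is a polynomial.

For almost all $u\in\cU$, Theorem \ref{known}(a) gives $\tilde E_u=c_uX^{m_u}E_u$ with $c_u\in\C^*$ and $m_u\in\mathbb{Z}$. Some integer $m$ occurs as $m_u$ on a set which is not null. On this set, the two bilinear maps $\tilde E_u$ and $X^mE_u$ from $\mathcal{F}\times C_c^\infty(F^n)$ to $A$ are linearly dependent over $\C$. Linear dependence amounts to the vanishing of the $2\times2$ minors formed from their coefficients. These minors lie in $\mathcal{R}$, so they vanish for all $u\in\C^t$. Neither map is ever zero, since $I(\pi_u)$ and $I(\tilde\pi_u)$ contain $1$. So $\tilde E_u$ is always a nonzero scalar multiple of $X^mE_u$, which is (\ref{fe}).
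\end{proof}

Whenever (\ref{fe}) holds for a representation $\pi$, comparing the $A$-modules spanned by its two sides gives
\begin{equation}\label{sym}
Q(\pi,s)\sim Q(\tilde\pi,1-s).
\end{equation}

\subsection{Tempered representations and representations of Langlands type}

\begin{prop}\label{temp}
If $\pi$ is tempered, then $Q(\pi,s)=1$.
\end{prop}

\begin{proof}
Replace each segment of $\pi$ by the product of its members, in decreasing order. This embeds $\pi$ in a product $\Pi$ of supercuspidal representations. The twisted Jacquet functor is exact, and both representations have a unique Whittaker functional, so $W(\pi,\psi)\subset W(\Pi,\psi)$.

By Propositions \ref{general} and \ref{deform}, equation (\ref{fe}) holds for $\Pi$. By (W3) it holds for $\pi$, and so does (\ref{sym}). By Corollary \ref{holo} and (W1), the zeros and poles of $Q(\pi,s)$ lie in $\re(s)\leq0$, and those of $Q(\tilde\pi,1-s)$ lie in $\re(s)\geq1$. So $Q(\pi,s)$ has no zeros or poles in $s\in\C$. As its value at $X=0$ is $1$, it equals $1$.
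\end{proof}

\begin{thm}\label{main}
Let $\Delta_1,\dots,\Delta_t$ be square-integrable, let $u_1\geq\dots\geq u_t$ be real, and put $\pi=\Delta_1\nu^{u_1}\times\dots\times\Delta_t\nu^{u_t}$. Then
$$\LR(\pi,s)=\LW(\pi,s)=\prod_{i<j}L(\Delta_i\times\Delta_j^\sigma,s+u_i+u_j)\prod_k\LR(\Delta_k,s+2u_k).$$
In particular $\LR(\pi,s)=\LW(\pi,s)$ for every generic representation $\pi$.
\end{thm}

\begin{proof}
The second equality follows from (\ref{prod}) and Proposition \ref{temp}. We prove that $Q(\pi,s)=1$ by induction on $t$. The case $t=1$ is a twist of Proposition \ref{temp}, so let $t\geq2$.

By Propositions \ref{temp} and \ref{deform}, both $Q(\pi,s)$ and $Q(\tilde\pi,s)$ are polynomials in $X$, and (\ref{sym}) holds. Suppose that $Q(\pi,s_0)=0$ for some $s_0\in\C$, so that also $Q(\tilde\pi,1-s_0)=0$. The representation $\tilde\pi$ is of Langlands type with $t$ factors. Replacing $(\pi,s_0)$ by $(\tilde\pi,1-s_0)$ changes the number $e=\re(s_0)+u_1+u_t$ into $1-e$. We may therefore assume that $e>0$.

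Put $\pi''=\Delta_2\nu^{u_2}\times\dots\times\Delta_t\nu^{u_t}$. By induction and Corollary \ref{sub}, the factor $\LW(\pi'',s)$ lies in $I(\pi)=Q(\pi,s)\LW(\pi,s)A$. So $Q(\pi,s)$ divides, in $A$, the polynomial
$$\frac{\LW(\pi'',s)}{\LW(\pi,s)}=\LW(\Delta_1,s+2u_1)^{-1}\prod_{j>1}L(\Delta_1\times\Delta_j^\sigma,s+u_1+u_j)^{-1}.$$
At $s=s_0$, every argument on the right has real part at least $e>0$. By (W1) this polynomial does not vanish at $s_0$, which is a contradiction. Hence $Q(\pi,s)$ has no zero, and equals $1$.
\end{proof}

\subsection{Distinguished generic representations}\label{secclass}

\begin{thm}\label{classif}
A generic representation $\pi=\Delta_1\times\dots\times\Delta_t$ is distinguished if and only if, after reordering the $\Delta_i$, there is an integer $r$ with $0\leq r\leq t/2$ such that $\Delta_{2i}=\Delta_{2i-1}^*$ for $1\leq i\leq r$, and $\Delta_i$ is distinguished for $i>2r$.
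\end{thm}

\begin{proof}
The condition is sufficient by Proposition \ref{dist}(b) and (c).

Suppose that $\pi$ is distinguished. By Proposition \ref{dist}(a), the multiset of the $\Delta_i$ is stable under $*$. Order it so that the pairs $(b(\Delta_i),a(\Delta_i))$ are lexicographically nonincreasing, and let $(\Delta_{ij})$ be an array as in Proposition \ref{geom}. Put $b=b(\Delta_1)$. For every $i$ we have $a(\Delta_i)=-b(\Delta_i^*)\geq-b$.

Let $\Delta_{1j}$ be the first nonempty entry of the first row. It is an upper end of $\Delta_1$, so $b(\Delta_{1j})=b$. The entry $\Delta_{j1}=\Delta_{1j}^*$ is an upper end of $\Delta_j$, and $a(\Delta_{j1})=-b\leq a(\Delta_j)$. Hence $\Delta_{j1}=\Delta_j$. It follows that $\Delta_{1j}=\Delta_j^*$ is itself one of the $\Delta_i$. Since $b(\Delta_{1j})=b$, our ordering gives $a(\Delta_{1j})\leq a(\Delta_1)$, and so $\Delta_{1j}=\Delta_1$.

Thus either $j=1$ and $\Delta_1$ is distinguished, or $j\neq1$ and $\Delta_j=\Delta_1^*$. Moreover the rows and columns with indices $1$ and $j$ have no nonempty entries other than $\Delta_{1j}$ and $\Delta_{j1}$. Deleting them leaves an array with the same properties, for a smaller multiset which is still ordered and stable under $*$. We conclude by induction.
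\end{proof}

Theorems \ref{main} and \ref{classif} establish both of the assertions compared in \cite{M1}. In particular we recover the main theorem of that paper.

\begin{cor}
The equality $\LR(\pi,s)=\LW(\pi,s)$ for all generic representations is equivalent to the classification stated in Theorem \ref{classif}, and both are true.
\end{cor}

\begin{rem}
In the arXiv version of \cite{M1}, the classification is deduced from the equality by writing $\pi=\pi_d\times\pi_u$, in the notation used there, and using that $L(\pi_u\times\pi_d^\sigma,s)$ has no pole at $0$. This fails for $\pi_d=\Delta\times\Delta$ and $\pi_u=\Delta$, where $\Delta=\Delta^*$ is square-integrable and not distinguished. For this reason we have proved Theorem \ref{classif} directly.
\end{rem}

\end{document}
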